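\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Unknotted Curves and the Conway Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey, King, Shaw, Tosun and Trace showed that, among the non-trivial twist knots $K_t$ with $t\leq 2$, only the figure eight knot has infinitely many unknotted essential curves on its standard Seifert surface. We give a short proof, which needs no bound on $t$. A crossing change argument expresses the $z^2$ coefficient of the Conway polynomial of a curve as an explicit polynomial in its homology class. The zeros of this polynomial are easily listed, and they are exactly the unknotted curves.
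\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset S^3$ be a genus one Seifert surface. By a \emph{curve} on $\Sigma$ we mean a homologically essential simple closed curve. Curves are counted up to isotopy in $\Sigma$ and reversal of orientation. Every curve is also a knot in $S^3$, which leads to the following question:

\medskip

\noindent\emph{Which curves on $\Sigma$ are unknotted in $S^3$, and when are there infinitely many?}

\medskip

Dey, King, Shaw, Tosun and Trace \cite{DKSTT} studied this question for twist knots. They were motivated by a theorem of Fickle \cite{Fickle}, which uses an unknotted curve to find surgeries on $\partial\Sigma$ that bound contractible $4$-manifolds. We give a simpler proof of their main theorem.

\subsection{Main Results}
For $t\in\mathbb Z$, let $\Sigma_t$ be the plumbing of two unknotted annuli with $-1$ and $t$ full right-handed twists. This is the standard Seifert surface of the twist knot $K_t=\partial\Sigma_t$. Thus $K_{-1}$ is a trefoil, $K_0$ is trivial and $K_1$ is the figure eight knot.

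\begin{theorem}\label{main}
Let $t\neq0$. Then $\Sigma_t$ contains infinitely many unknotted curves if and only if $t=1$.
\end{theorem}

For $t\le 2$ this is \cite[Theorem~1.1]{DKSTT}. That paper concerns genus one knots, so $t=0$ is tacitly excluded there too. It has to be; see Remark~\ref{checks}.

We also recover the exact lists. Write $(m,n)$ for the curve in the class $\pm(mx+ny)$, where $x$ and $y$ are the cores of the two annuli, oriented as in Section~\ref{prel}. In the language of \cite{DKSTT}, it is a loop curve if $mn>0$ and an $\infty$ curve if $mn<0$. Let $F_i$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$.

\begin{theorem}\label{list}
The unknotted curves on $\Sigma_t$ are exactly the following.
\begin{enumerate}
\item For $|t|\geq2$, the five curves $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$ and $(2,-1)$.
\item For $t=-1$, these five curves and $(1,-2)$.
\item For $t=1$, the curves $(F_i,F_{i+1})$ and $(F_{i+1},-F_i)$ with $i\geq0$.
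\end{enumerate}
\end{theorem}

For $t\leq2$ these lists are in \cite[Theorems~1.2 and~1.3]{DKSTT}, and whether the first is complete for $t>2$ is asked there. Both theorems come from one formula for $a_2$, the coefficient of $z^2$ in the Conway polynomial.

\begin{theorem}\label{formula}
Let $c=(m,n)$ be a curve on $\Sigma_t$, and let $s=-m^2-mn+tn^2$ be its self-linking number. Then
\[
24\,a_2(c)=(s-t+1)^2+(t^2-1)(n^2-1)-1 .
\]
\end{theorem}

The formula explains why the figure eight knot is exceptional. The equation $a_2=0$ forces $|n|\le1$ when $|t|\geq2$, describes two ellipses when $t=-1$, and is a Pell equation when $t=1$.

\subsection{From braid closures to the Conway polynomial}
The proof in \cite{DKSTT} divides the curves into cases according to $t$, the sign of $mn$ and the size of $|m/n|$. Each case has its own sequence of isotopies, leading to a positive or negative braid whose genus is then computed from Cromwell's theorem. For $t>2$ such a braid need not exist. There is also earlier work. For $t=\pm1$ the curves are Berge's knots of types VII and VIII \cite{Berge}, whose braid forms and normal forms were studied by Baker \cite[Appendix~B]{Baker} and Yamada \cite{Yamada}. In general they are twisted torus knots (Proposition~\ref{braid}), so the lists, including those for $t>2$, could also be extracted from Lee's classification of unknotted twisted torus knots \cite{Lee}. We use none of these results.

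Our argument compares neighboring curves instead of simplifying each one. It rests on a parallelogram law for $a_2$ (Proposition~\ref{law}). This identity is not new: it is equivalent to Lescop's result that her invariant $w_\delta$ of a genus one Seifert surface does not depend on the choice of a basis \cite[Theorem~1.2]{Lescop}. We prove it directly from the skein relation. Propagating such a law from a few initial values is the idea of Conway's topograph \cite{Conway}, and moving curves on a fiber by the monodromy is standard. Our contribution is Theorem~\ref{formula} and the observation that it rules out every knotted curve.

Section~\ref{prel} fixes conventions and lists the standard facts we need. Theorem~\ref{formula} is proved in Sections~\ref{two} and~\ref{coef}, and Theorem~\ref{main} in Sections~\ref{finite} and~\ref{eight}. Section~\ref{braids} is not needed for Theorem~\ref{main}. It finishes Theorem~\ref{list} and recovers, in a different normal form, the braid descriptions in \cite[Theorem~1.2]{DKSTT}.

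\section{Preliminaries}\label{prel}

Let $T\subset S^3$ be an unknotted torus, and let $x,y\subset T$ be a longitude and a meridian meeting once. A neighborhood of $x\cup y$ in $T$ is a disk with two bands. We obtain $\Sigma_t$ by putting $-1$ full twists in the band along $x$ and $t$ full twists in the band along $y$. As in \cite{DKSTT}, we choose orientations so that the Seifert form $\theta(u,v)=\lk(u,v^+)$ has matrix
\[
S=\begin{pmatrix}-1&-1\\0&t\end{pmatrix}
\]
in the basis $x,y$. We write $s(c)=\theta(c,c)$.

On a once-punctured torus, oriented curves correspond bijectively to primitive homology classes. Every basis $u,v$ of the first homology is represented by two curves that cross at a single point, and the two smoothings of that point are the curves $u+v$ and $u-v$.

The four curves $(1,0)$, $(0,1)$ and $(1,\pm1)$ are unknotted on every $\Sigma_t$. Indeed, they are unknotted on $T$, and since they run through each band at most once, the twists do not affect them.

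The invariant $a_2$ vanishes on the unknot, does not depend on the orientation of a knot, and is additive under connected sum. If the knots $K_+$ and $K_-$ differ at one crossing, which is positive in $K_+$, and $L_1\cup L_2$ is the oriented smoothing of that crossing, then
\begin{equation}\label{skein}
a_2(K_+)-a_2(K_-)=\lk(L_1,L_2).
\end{equation}
See \cite[Chapters~6 and~8]{Lickorish}.

\section{Twist Knots}\label{proofs}

\subsection{Two curves that meet once}\label{two}

\begin{proposition}\label{law}
Let $u,v$ be oriented curves on a Seifert surface that cross at a single point $p$. Then
\begin{equation}\label{par}
a_2(u+v)+a_2(u-v)-2a_2(u)-2a_2(v)=\tfrac12\,\theta(u,v)\,\theta(v,u).
\end{equation}
\end{proposition}

\begin{proof}
Take a diagram of $u\cup v$ in which the surface is horizontal near $p$. The point $p$ appears as a flat double point, which we do not count as a crossing. Let $\lambda$ be half the sum of the signs of the crossings between $u$ and $v$. Pushing $v$ up or down at $p$ gives two links. Their linking numbers are $\lambda\pm\frac12$, and they are also $\theta(u,v)$ and $\theta(v,u)$ in some order. So the right side of \eqref{par} equals $\frac12(\lambda^2-\frac14)$. Both sides now make sense for any choice of over- and undercrossings in the diagram, and we show that they agree for all choices.

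Suppose first that $u$ passes over $v$ at every crossing between them. Then one of the two links is split, so the right side is zero. Moreover, $u$ and $v$ can be placed on opposite sides of a horizontal plane, touching it only at $p$. This plane exhibits $u\pm v$ as the connected sum of $u$ and $\pm v$, so the left side is zero too.

It remains to show that both sides increase equally when a crossing $q$ is changed from negative to positive. For non-overlapping oriented arcs $\alpha,\beta$ of the diagram, let $[\alpha,\beta]$ be half the sum of the signs of the crossings between them, omitting $q$. This pairing is symmetric and bilinear, and it computes the linking numbers in \eqref{skein}.

\smallskip

\emph{Case 1: $q$ is a self-crossing.} By symmetry we may assume that it belongs to $u$. Smoothing $q$ splits $u$ into a loop $u_1$ through $p$ and another loop $u_2$. By \eqref{skein}, $a_2(u\pm v)$ increases by $[u_2,u_1\pm v]$ and $a_2(u)$ increases by $[u_2,u_1]$, while $a_2(v)$ and $\lambda$ stay fixed. So neither side changes.

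\smallskip

\emph{Case 2: $q$ is a crossing between $u$ and $v$.} Let $u_1,v_1$ be the arcs of $u,v$ from $p$ to $q$, and let $u_2,v_2$ be the arcs from $q$ to $p$. The knot $u+v$ traverses $u_1,u_2,v_1,v_2$ in this order, so its smoothing at $q$ has components $u_1+v_2$ and $u_2+v_1$. The knot $u-v$ traverses $u_1,u_2,-v_2,-v_1$, so its smoothing has components $u_1-v_1$ and $u_2-v_2$. The sign of $q$ is reversed in $u-v$. Hence the left side increases by
\[
[u_1+v_2,\,u_2+v_1]-[u_1-v_1,\,u_2-v_2]=[u_1+u_2,\,v_1+v_2]=[u,v].
\]
Meanwhile $\lambda$ goes from $[u,v]-\frac12$ to $[u,v]+\frac12$, so $\frac12(\lambda^2-\frac14)$ also increases by $[u,v]$.
\end{proof}

\subsection{The Conway coefficient of a curve}\label{coef}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $f(c)$ be the right side of the claimed formula. Expanding gives
\[
f=s^2+Q+(1-2t),
\]
where $Q=2(1-t)s+(t^2-1)n^2$ is a quadratic form in $(m,n)$. Given a basis $u,v$ of $H_1(\Sigma_t)$ and a function $g$ on primitive classes, put
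\[
Dg=g(u+v)+g(u-v)-2g(u)-2g(v).
\]
Let $\ell=\theta(u,v)$ and $\ell'=\theta(v,u)$. Since $u$ and $v$ meet once, $\ell-\ell'=\pm1$. Also
\[
s(u)s(v)-\ell\ell'=\det S=-t,\qquad s(u\pm v)=s(u)+s(v)\pm(\ell+\ell').
\]
Therefore
\[
D(s^2)=4s(u)s(v)+2(\ell+\ell')^2=4(\ell\ell'-t)+2(4\ell\ell'+1)=12\ell\ell'+2(1-2t).
\]
The operator $D$ kills quadratic forms and multiplies constants by $-2$, so $Df=12\ell\ell'$. By Proposition~\ref{law}, $D(24a_2)=12\ell\ell'$ as well. Thus $g=24a_2-f$ satisfies
\begin{equation}\label{rec}
g(u+v)=2g(u)+2g(v)-g(u-v)
\end{equation}
for every basis $u,v$.

We prove $g=0$ by induction on the norm $|m|+|n|$. The curves of norm at most $2$ are the unknots $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$. They have $s=-1$, $t$, $t-2$ and $t$ respectively, so $f$ and $g$ vanish on them. Any other primitive vector is the sum $u+v$ of its Farey parents, which form a basis lying in the same closed quadrant. Since $u$ and $v$ are not both on the axes, each of $u$, $v$ and $u-v$ has smaller norm than $u+v$. Now \eqref{rec} gives $g(u+v)=0$.
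\end{proof}

In particular, every unknotted curve $(m,n)$ on $\Sigma_t$ satisfies
\begin{equation}\label{zero}
(s-t+1)^2+(t^2-1)(n^2-1)=1.
\end{equation}

\subsection{Twist knots with $t\neq0,1$}\label{finite}

\begin{proposition}\label{few}
If $t\neq0,1$, then every unknotted curve on $\Sigma_t$ is listed in Theorem~\ref{list}.
\end{proposition}

\begin{proof}
If $|t|\geq2$, then \eqref{zero} forces $|n|\leq1$. For $n=0$ the curve is $(1,0)$. Otherwise we orient it so that $n=-1$. Then \eqref{zero} reads $m^2-m-1=\pm1$, so $m\in\{-1,0,1,2\}$.

If $t=-1$, then \eqref{zero} says that $s\in\{-1,-3\}$, that is, $m^2+n^2+(m+n)^2\in\{2,6\}$. So $|m|,|n|,|m+n|$ are $0,1,1$ or $1,1,2$ in some order. These are the six listed curves.
\end{proof}

\subsection{The figure eight knot}\label{eight}
Let $\varphi(m,n)=(n,m+n)$. For $i\geq0$ we have
\[
\varphi^{i}(0,1)=(F_i,F_{i+1}),\qquad \varphi^{-i-1}(0,1)=(-1)^i(F_{i+1},-F_i).
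\]
So the following is part (3) of Theorem~\ref{list}.

\begin{proposition}\label{fib}
The unknotted curves on $\Sigma_1$ are exactly the curves $\varphi^i(0,1)$ with $i\in\mathbb Z$.
\end{proposition}

\begin{proof}
The surface $\Sigma_1$ is a plumbing of two Hopf bands, hence a fiber surface \cite{Stallings}. Let $h$ be its monodromy. Carrying a curve $v$ once around the fibration is an isotopy from $v^+$ to $h(v)^-$ in the complement of $\Sigma_1$. So $h$ preserves knot types, and $\theta(u,v)=\theta(h(v),u)$ for all $u,v$. The last equation gives
\[
h_*=(S^{\top})^{-1}S=\begin{pmatrix}1&1\\1&2\end{pmatrix}=\varphi^2 .
\]
Since $(0,1)$ and $\varphi^{-1}(0,1)=(1,0)$ are unknotted, so is every $\varphi^i(0,1)$.

Conversely, by \eqref{zero} an unknotted curve has $s=\pm1$, that is, $n^2-m^2=mn\pm1$. This condition is preserved by $\varphi^{\pm1}$, because $s\circ\varphi=-s$. If $mn>0$, it gives $|n|\geq|m|$, and then $\varphi^{-1}(m,n)=(n-m,m)$ has norm $|n|$. If $mn<0$, it gives $|m|\geq|n|$, and then $\varphi(m,n)$ has norm $|m|$. In both cases the norm drops. Repeating, we reach $\pm(0,1)$ or $\pm(1,0)=\pm\varphi^{-1}(0,1)$.
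\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $t\neq0,1$ there are at most six unknotted curves, by Proposition~\ref{few}. For $t=1$ the curves $(F_i,F_{i+1})$, $i\geq0$, are pairwise distinct, and they are unknotted by Proposition~\ref{fib}.
\end{proof}

\subsection{Braid closures}\label{braids}
Let $\delta_k=\sigma_1\cdots\sigma_{k-1}$, so that $\delta_k^{\,k}$ is the full twist on the first $k$ strands of a braid.

\begin{proposition}\label{braid}
Let $(m,n)$ be a curve on $\Sigma_t$ with $mn\ne0$. Put $M=|m|$, $N=|n|$ and $\varepsilon=-\operatorname{sign}(mn)$. Then the curve is the closure of
\[
\delta_M^{\,\varepsilon N-M}\,\delta_N^{\,tN}\in B_M\quad\text{if } M\geq N,
\qquad
\delta_N^{\,\varepsilon M+tN}\,\delta_M^{-M}\in B_N\quad\text{if } N\geq M.
\]
In particular, for $t\leq-1$ it is the closure of a negative braid.
\end{proposition}

\begin{proof}
View $T$ as a square with opposite sides identified, with $x$ and $y$ as its horizontal and vertical midlines. The untwisted surface is the complement of a small disk around the corner. The vertical side cuts across the band along $x$, and the horizontal side cuts across the band along $y$. Draw the curve as a straight line. Its framing on $T$ is $-mn=\varepsilon MN$, so before twisting it is the $(M,\varepsilon N)$ torus knot.

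Suppose $M\geq N$. The vertical side bounds a meridian disk of one of the solid tori bounded by $T$, and cutting along this disk turns the curve into the braid $\delta_M^{\,\varepsilon N}$. Twisting the band along $x$ inserts $\delta_M^{-M}$. The slope of the line is at most $1$ in absolute value, so the $N$ strands leaving the horizontal side run in parallel to $N$ consecutive points of the vertical side. Number the strands cyclically so that these come first. The twists in the band along $y$ slide along these strands and insert $\delta_N^{\,tN}$. For $N\geq M$, exchange the two bands and use the other solid torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}]
By Section~\ref{prel} and Propositions~\ref{few} and~\ref{fib}, only two curves remain to be checked. By Proposition~\ref{braid}, the curve $(2,-1)$ for any $t$ and the curve $(1,-2)$ for $t=-1$ are both the closure of $\sigma_1^{-1}\in B_2$, which is the unknot.
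\end{proof}

\begin{remark}\label{checks}
For $t=0$, Theorem~\ref{formula} becomes the familiar torus knot formula $24a_2=(m^2-1)((m+n)^2-1)$. Every curve $(1,n)$ on $\Sigma_0$ is unknotted, since it is unknotted on $T$ and runs only once through the twisted band. So the hypothesis $t\neq0$ in Theorem~\ref{main} is necessary.

As a further check, \cite{DKSTT} identifies $(5,-2)$ and $(7,-3)$ on $\Sigma_3$ and $(3,2)$ on $\Sigma_4$ as the knots $5_2$, $10_{132}$ and $8_{20}$. Theorem~\ref{formula} gives $a_2=2$, $3$ and $2$, in agreement with the knot tables.
\end{remark}

\end{document}
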